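# Asynchronous attractors of chaotic Kauffman networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Kauffman's model, each of the $n$ components of a Boolean network applies a random Boolean function to $K$ random inputs. The model is chaotic for $K\ge3$. For every fixed $K\ge 3$, we determine the attractors of its asynchronous dynamics. With high probability they are in bijection with the minimal trap spaces, so there is no motif-avoidant attractor. Their number is bounded in probability as $n\to\infty$. With a probability that tends to $1$ as $K$ grows, it equals the trivial lower bound $\max(1,\mathrm{fp}(f))$, where $\mathrm{fp}(f)$ counts the fixed points. Each attractor either has bounded size or fills a positive fraction of the subcube of non-frozen components.

## 1 Introduction

Let $f:\{0,1\}^n\to\{0,1\}^n$ be a Boolean network. Its *asynchronous graph* $\mathcal A(f)$, which goes back to Thomas [21], has vertex set $\{0,1\}^n$. From $x$, it allows any one component $i$ with $f_i(x)\ne x_i$ to change its value. The *attractors* are the terminal strong components of $\mathcal A(f)$, and there are at least $\max(1,\mathrm{fp}(f))$ of them.

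Bridoux, Picard Marchetto and Richard [2] showed that the unlabelled synchronous dynamics $x\mapsto f(x)$ says little more about this number. Some relabelling of the configurations always attains the lower bound, while for most $f$ another one gives $\Omega(2^n)$ attractors. Their random networks are uniform, so every component reads all the others. It remains to find out what happens in sparse random networks.

The reference model is Kauffman's [7]. Independently, each component chooses $K$ distinct inputs among the other components and a uniformly random function of these inputs. The model is ordered for $K=1$, critical for $K=2$ and chaotic for $K\ge3$ [3].

A *trap space* is a subcube that no arc of $\mathcal A(f)$ leaves. Every minimal trap space contains an attractor, but it may contain several. Attractors may also lie outside all minimal trap spaces, and are then called *motif-avoidant*. We consider two questions about the chaotic phase:

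- Do the minimal trap spaces describe the attractors?
- How many attractors are there, and how large are they?

The first question matters because minimal trap spaces are routinely computed in place of attractors [9]. The two notions coincide in the most permissive semantics [16], and they are in bijection for networks with a linear cut [14]. Pastva et al. [15] found motif-avoidant attractors to be very rare in biological models and in small critical networks, and asked why. Our first result settles the matter for chaotic networks. In Theorems 1–3, $K\ge3$ is fixed, $f$ is a Kauffman network and $n\to\infty$.

**Theorem 1.** *With high probability, sending each attractor to the smallest subcube containing it is a bijection from the attractors of $\mathcal A(f)$ to the minimal trap spaces of $f$.*

Analytical work on the second question has concentrated on $K\le2$; see [18] for the synchronous dynamics and [5, 17] for the asynchronous one. The rigorous results of [11, 12] concern the synchronous dynamics. In the chaotic phase, moments of the number of fixed points are computed in [13]. To our knowledge, the other asynchronous attractors have only been simulated [6, 20]. We prove that their number does not grow with $n$, and that the lower bound above is usually exact.

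**Theorem 2.** *The number of attractors of $\mathcal A(f)$ is bounded in probability. It equals $\max(1,\mathrm{fp}(f))$ with probability at least $1-\varepsilon_K-o(1)$, where $\varepsilon_K\to0$ as $K\to\infty$.*

For $K>2$ and $n\le20$, Shreim et al. [20] observed that attractors seem to have size of order either $1$ or $2^n$. This is correct once frozen components are removed. Let $n^*$ be the number of components that are not fixed by propagating the constant functions.

**Theorem 3.** *Let $\omega\to\infty$ arbitrarily slowly. With high probability, every attractor has size at most $\omega$ or at least $2^{n^*}/\omega$. Moreover $n^*=(u^*+o(1))n$ for an explicit $u^*=u^*(K)>0$.*

For instance, $u^*(3)\approx0.988$. The proofs apply to many other distributions of the local functions (Section 2).

The difficulty is that an attractor could hide in an exponentially small set of atypical configurations. We therefore give a strategy that works from every configuration. It first reaches a typical configuration containing an oscillating cycle. It then uses this cycle to steer the network close to a random target, and finally corrects the remaining errors.

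Several ingredients have antecedents. The frozen core comes from [4, 8], and our analysis of it uses a device of Scalia-Tomba [19]. Counting self-consistent labellings by their frequencies follows Samuelsson and Troein [18]. Long paths are found by depth-first search, as in [10]. The closure of Section 6 resembles those used in proof complexity [1]. The role of short cycles was described for fixed points in [13]. The proofs below use only standard concentration inequalities.

Section 2 gives the definitions and Section 3 removes the frozen components. Section 4 develops the steering method, and Section 5 shows that it applies in every large attractor. Section 6 corrects the errors. The theorems are proved in Section 7, and Section 8 lists open problems.

## 2 Definitions

Elements of $[n]=\{1,\dots,n\}$ are *components*, and those of $\{0,1\}^n$ are *configurations*. We write $e_i$ for the unit vectors, $e_W=\sum_{i\in W}e_i$, and $d$ for the Hamming distance. Addition is modulo $2$. With $H$ the binary entropy in natural units, $[n]$ has at most $e^{H(\eta)n}$ subsets of size at most $\eta n$, for $\eta\le1/2$. We omit roundings and abbreviate "with high probability" as whp.

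A component $i$ is *unstable* at $x$ if $f_i(x)\ne x_i$, and the arc $x\to x+e_i$ then *flips* $i$. We write $x\leadsto x'$ if $\mathcal A(f)$ has a path from $x$ to $x'$. A *$U$-path* flips only components of $U$. A component *varies* in an attractor if it takes both values there. The *span* of an attractor is the smallest subcube containing it.

Subcubes are words $z\in\{0,1,*\}^n$. The subcube $x^U$ is obtained from $x$ by putting $*$ on $U$. We let $f_i(z)$ be the value of $f_i$ on $z$ if $f_i$ is constant there, and $*$ otherwise. To *propagate* from $z$ is to repeatedly fix a free component $i$ with $f_i(z)\ne*$ to the value $f_i(z)$. Propagating from $*^n$ gives the *frozen core* $z^*$, which has $n^*$ free components. It is a trap space reachable from every configuration, so it contains all attractors and all minimal trap spaces.

Each component $i$ has $K$ *slots*, pointing to its *inputs* $\sigma_i(1),\dots,\sigma_i(K)$, and a function $\phi_i$, with $f_i(x)=\phi_i(x_{\sigma_i})$. The pair $(\sigma_i,\phi_i)$ is the *data* of $i$. The digraph $G$ has an arc from each input of $i$ to $i$, and $\mathrm{in}(U)$ is the set of inputs of $U$. We say that $i$ is *sensitive* to an input at $x$ if changing that input changes $f_i(x)$.

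We let the $\phi_i$ have any *symmetric* law, meaning one that is invariant under negating an input or the output. Let $g(u)$ be the probability that $\phi_i$ is non-constant on a random subcube in which each coordinate is free with probability $u$. This is a non-decreasing polynomial with $g(0)=0$. We assume:

> **(H)** $\lambda:=g'(0)>1$; the polynomial $g$ has exactly one fixed point $u^*$ in $(0,1]$; and $\gamma:=g'(u^*)<1$.

For the uniform law,
$$g(u)=\sum_{j=0}^K\binom Kj u^j(1-u)^{K-j}\bigl(1-2^{1-2^j}\bigr).$$
The sequence $1-2^{1-2^j}$ is strictly concave, hence so is $g$. Since $\lambda=K/2$, (H) holds for all $K\ge3$.

We prove Theorems 1–3 under (H), with
$$\varepsilon_K=\frac{\rho}{1-\rho}+\frac{2\gamma}{1-\gamma},\qquad\text{where }\rho=\lambda e^{1-\lambda}<1 .$$
For the uniform law we have $g(1/2)>1/2$, so $\gamma\le g'(1/2)\le K(3/4)^{K-1}$ and $\varepsilon_K\to0$. Functions with independent entries of bias $p$ are also covered whenever (H) holds, because translating the cube by a random vector makes their law symmetric.

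Unless stated otherwise, probabilities are computed in the *free model*, where all slots point to independent uniform components, and non-constancy and sensitivity are read slot by slot. Kauffman's model is the free model conditioned on having no loop and no repeated input. This event has probability bounded away from $0$, so whp statements transfer. All assertions about paths of $\mathcal A(f)$ assume this event.

The *skeleton* consists of the wiring and the unordered pairs $\{\phi_i,1-\phi_i\}$. It determines sensitivities and the relations $f_i(z)=*$. For a fixed $x$, symmetry has three consequences:

- The bits $f_i(x)$ are uniform and independent, and are independent of the skeleton.
- The number of sensitive slots of $i$ at $x$ has mean $\lambda$ and is independent of the wiring.
- If $|U|=un$, then $\Pr[f_i(x^U)=*]=g(u)$. Also, $i$ has exactly one input in $U$ and is sensitive to it with probability $\lambda u(1-u)^{K-1}$.

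## 3 Frozen core and sparse sets

In this section we reduce to networks without constant functions and record the sparsity of $G$.

**Lemma 1.** *Whp $n^*=(u^*+o(1))n$. In Kauffman's model, given $z^*$, the restriction of $f$ to $z^*$ is distributed as a Kauffman network for a symmetric law on non-constant functions. As $n^*/n\to u^*$, this law converges to one with polynomial $g(u^*u)/u^*$.*

*Proof.* If $u^*=1$ there are no constant functions, so assume $u^*<1$. Process the fixed components one at a time. When none is left, continue with arbitrary components and give them the value $0$.

The free model can be sampled during this process. Give each slot an independent uniform rank in $[n]$, and point the slots of rank $s$ to the $s$-th processed component. Sample each function in coordinates in which the values of the processed components are $0$. By symmetry this gives the correct law.

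The number $N_s$ of functions made constant by the slots of rank at most $s$ is then binomial with parameters $n$ and $1-g(1-s/n)$. Moreover, $n-n^*$ is the first $s$ with $N_s=s$. The function $1-g(1-t)-t$ is positive on $[0,1-u^*)$ and negative on $(1-u^*,1)$. Hoeffding's inequality gives the first claim.

The event $z^*=z$ is the intersection of an event on the data of the fixed components with the events $f_i(z)=*$ for the free ones. So the free components remain independent. Their restricted functions have a common symmetric law, and their free inputs are uniform and distinct. Redirect the other slots, which are now irrelevant, to further distinct uniform free components. In the limit, each slot is kept with probability $u^*$ and we condition on an event of probability $g(u^*)=u^*$. This gives the stated polynomial. ∎

The new polynomial has derivative $\lambda$ at $0$ and $\gamma$ at $1$. **From now on we work with the restricted network.** Thus all functions are non-constant, $n^*=n$, and $g(u)>u$ on $(0,1)$. The law may depend on $n$, but it converges. Our constants are chosen through strict inequalities that are continuous in the law, so this causes no difficulty. Differentiating $g$ at $1$ gives, for $a\in\{0,1\}$,
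$$\sum_{j=1}^K\Pr[\phi_i\text{ is constant when slot }j\text{ is fixed to }a]=\gamma. \tag{1}$$

Call $i$ *$r$-tree-like* if the walks of length at most $r$ ending at $i$ start at distinct components.

**Lemma 2.** *For all $r$ and $\eta>0$ there is $\mu>0$ such that whp:*

*(a) all but $o(n)$ components are $r$-tree-like;*

*(b) every set of size at most $\mu n$ has at most $\eta n$ out-neighbours;*

*(c) every set of size $m\le\mu n$ induces at most $(1+\eta)m$ arcs;*

*(d) every set of size $m\le(\log n)^{2/3}$ induces at most $m$ arcs.*

*Proof.* A given component fails (a) with probability $O(1/n)$. Part (b) fails with probability at most $e^{H(\mu)n}(eK\mu/\eta)^{\eta n}$. The expected number of $m$-sets inducing at least $m+k$ arcs is at most
$$\binom nm\binom{Km}{m+k}(m/n)^{m+k}\le(2^Ke)^m(m/n)^k.$$
Summing over $m$ gives (c) and (d). ∎

## 4 Engines

In this section we show that one long oscillating cycle suffices to steer almost the whole network. Call $x$ *$\varepsilon$-mobile* if, for at least two thirds of all configurations $y$, there is $x'$ with $x\leadsto x'$ and $d(x',y)\le\varepsilon n$.

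An *engine* at $x$ is an induced directed cycle $C$ of $G$ with two properties at $x$. Each component of $C$ is sensitive to its predecessor, and $C$ contains both a stable and an unstable component. Put $\hat C=C\cup\mathrm{in}(C)$.

A *source* is a component outside $\hat C$ that has exactly one input in $C$ and is sensitive to it at $x$. A *certificate* for $v$ at $x$ is a set $T$, disjoint from $\hat C$, that induces a tree directed towards $v$, and in which every $w$ is a source or satisfies $f_w(x^T)=*$.

**Lemma 3.** *Let $T$ be a certificate for $v$ at $x$. If $x'$ agrees with $x$ on $\hat C\cup\mathrm{in}(T)$, then $x'\leadsto x'+e_v$.*

*Proof.* View the unstable components of $C$ as tokens. Flipping one whose successor is stable moves its token forward. We can shift all tokens by one step, by treating each block of consecutive tokens from its front. After $2|C|$ shifts, each component of $C$ has flipped a positive even number of times. This gives a closed $C$-path on which every component of $C$ takes both values.

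If $v$ is a source, it is unstable at some point of this path. We flip it there and finish the path. Otherwise we use induction to flip, one at a time, children of $v$ that make $v$ unstable. We then flip $v$ and flip those children back. The induction hypothesis applies throughout, since neither $v$ nor its children are inputs of the subtree of a child. ∎

To find engines we keep some randomness in reserve. Let $R$ contain each component independently with probability $\theta$.

**Lemma 4.** *For every small $\beta>0$ there is $\delta>0$ such that, for every small $\theta>0$, the following holds with some $c>0$. Fix $x$ and a set $X_0$ of size at most $\beta n/4$. There is a search that inspects only $R$ and the skeleton data of components in $X\setminus(X_0\cup R)$, where $X\supseteq X_0$ is a set of size at most $\beta n/2$ that it builds. With probability at least $1-e^{-cn}$, it finds:*

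- *an induced path $v_\ell\to\dots\to v_1$, sensitive at $x$, which lies in $X\setminus X_0$ together with its inputs;*
- *a set $Q\subseteq R$ of size at least $\theta\delta n/2$, disjoint from the path. Each member of $Q$ is an input of exactly one $v_b$; this $v_b$ is sensitive to it, and $b>2\delta n$.*

*Proof.* A component is *seen* if it is in $X_0$, has been examined, or is an input revealed so far. We perform $N=\beta n/(4K+4)$ steps of a depth-first search, and $X$ is the final seen set.

At each step we examine the top component of a stack, removing it, or an unseen component if the stack is empty. If it lies in $R$ we discard it. Otherwise we reveal its skeleton data. If its inputs are distinct and unseen, we *accept* it and push the inputs to which it is sensitive.

Given the past, the number of pushed components has mean at least $(1-\theta)(1-K\beta)\lambda\ge1+\kappa$, for a fixed $\kappa>0$. By Azuma's inequality, the final stack has at least $\kappa N/2$ elements, except with exponentially small probability. These are inputs of a single path of accepted components. The path is induced, since the inputs of an accepted component were unseen.

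Put $\delta n=\kappa N/(8K)$. At least $\kappa N/4\ge\delta n$ stack elements are attached to some $v_b$ with $b>2\delta n$. Their membership in $R$ has not been inspected. Let $Q$ consist of those in $R$, and apply Chernoff's bound. ∎

Say that $k\in Q$ *closes* if it has exactly one input on the path, this input is among $v_1,\dots,v_{\delta n}$, and $k$ is sensitive to it. We then obtain an induced sensitive cycle $C_k$ of length at least $\delta n$, passing through $k$ and $v_{\delta n+1}$. Given the search, each $k\in Q$ independently closes, with no other input in $X$, with probability at least $\delta/2$.

**Lemma 5.** *For every $\varepsilon>0$, every small enough $\beta$ and every $\delta>0$, there is $c>0$ with the following property. Fix $x$, sets $C\subseteq X$ with $|C|\ge\delta n$ and $|X|\le\beta n$, and the data on $X$. Outside an event of probability $e^{-cn}$ determined by the skeleton, if $C$ is an engine at $x$ and $\hat C\subseteq X$, then $x$ is $\varepsilon$-mobile. Moreover, the configurations $x'$ can be chosen equal to $x$ on $X$.*

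*Proof.* Fix a target $y$ and give each component an independent uniform *date* in $[J]$. For $i\notin X$, let $B_i$ consist of the components that reach $i$ by a path of length at most $r$ avoiding $X$.

We proceed in $J$ rounds. In round $t$, consider each $i\notin X$ of date $t$ such that the slots of $B_i$ point to distinct components, none of date $t$. If $i$ has a certificate inside $B_i$ at the start of the round, set it to $y_i$. By Lemma 3, these operations can be performed one after another.

The final value of $i$ is determined by exploring a bounded number of slots upstream, stopping at $X$. First run this exploration on a random tree, whose vertices have independent uniform labels in $[n]$ and fresh data. Let $p_k$ be the probability that the root has a certificate of depth at most $k$ at the start of a given round. The values and certificates of its children depend only on their own subtrees. Symmetry therefore gives
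$$p_0\ge\delta/2,\qquad p_{k+1}\ge(1-\beta)g(p_k).$$
Take $\beta$ so small that $(1-\beta)g(u)>u$ on $(0,1-\varepsilon/8]$. Then $p_r\ge1-\varepsilon/8$ for some $r$. If $J$ is large, the root ends with the wrong value with probability at most $\varepsilon/4$.

Let $\Phi$ be the fraction of components that end with the wrong value in the actual network. Explore successively from $\nu n$ independent uniform components. For small $\nu$, each exploration can be coupled with a fresh random tree, except with conditional probability $\varepsilon/4$. Hence $\mathbb E\,\Phi^{\nu n}\le(\varepsilon/2)^{\nu n}$, and $\Pr[\Phi>\varepsilon]\le2^{-\nu n}$. Average over $y$ and the dates, and apply Markov's inequality. ∎

Call $(x,X_0)$ *typical* if the search succeeds, some $k$ closes, and the following holds for every closing $k$. With $X$ enlarged by the inputs of $k$, the exceptional event of Lemma 5 is avoided for $C_k$, both at $x$ and at $x+e_k$.

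Typicality depends only on $R$ and the skeleton. Conditioning on the search and on the data of $k$, and summing over $k$, we obtain a constant $c>0$ with
$$\Pr[(x,X_0)\text{ is not typical}]\le e^{-cn}. \tag{2}$$

## 5 Reaching a mobile configuration

In this section we prove that every attractor with linearly many varying components contains a mobile configuration. Estimate (2) is too weak for a union bound over all $2^n$ configurations. So we first show that one can always reach a family of small expected size.

### 5.1 Approximate trap spaces

The next lemma rests on two observations. In a stationary regime, a component that flips once flips again. Also, the inputs of a tree-like component can be moved independently.

**Lemma 6.** *For every $\eta>0$, whp the following holds for all $U$ and $x^0$. There are a $U$-path from $x^0$ to some $x$, and a set $U'\subseteq U$, such that:*

- *every component of $U'$ flips on some $U$-path from $x$;*
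- *$z=x^{U'}$ satisfies $f_i(z)=z_i$ for all but $\eta n$ components $i\in U$.*

*Proof.* Let $P^k_r(x)$ be the set of components that flip at least $k$ times on some $U$-path of length at most $r$ from $x$. When studying the flips of $i$ on such a path, we may delete the flips that do not influence them. Only components at distance less than $r$ upstream of $i$ then move.

Consider the following Markov chain. Mark each component of $U$ with probability $1/2$, and update every marked component that has no marked input. Each step can be performed as a $U$-path. Start the chain at a random $x$ with a stationary law, supported on configurations reachable from $x^0$ by $U$-paths.

Fix $i$ and $N$. The events "$i$ flips at step $s$ and not in the next $N$ steps", for $1\le s\le N$, are disjoint and equally likely. So each has probability at most $1/N$.

If $i\in P^1_r(x)$, then $i$ flips within $r$ steps with conditional probability at least $2^{-(K+1)r^2}$. To see this, prescribe the marks on the components of a witnessing path and on their inputs. If $i$ flips twice within $r+N$ steps, then $i\in P^2_{r'}(x)$ for $r'=(r+N)K^{r+N+1}$. Hence
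$$\Pr[i\in P^1_r\setminus P^2_{r'}]\le2^{(K+1)r^2}r/N.$$

Fix a small $\xi>0$. For each $r$, choose $N$, and thus $r'$, so that this bound is at most $\xi$. Put $r_0=1$ and $r_{k+1}=Kr_k'+1$. The sets $P^1_{r_k}$ increase with $k$, so some $k\le1/\xi$ satisfies $\mathbb E|P^1_{r_{k+1}}\setminus P^1_{r_k}|\le\xi n$. Thus for some $x$, the sets
$$U'=P^2_{r'_k}(x)\ \subseteq\ U''=P^1_{r_{k+1}}(x)$$
satisfy $|U''\setminus U'|\le2\xi n$.

Let $i\in U'$ have no input in $U''\setminus U'$. On a witnessing path, $f_i$ takes both values while only components of $U''$ move. So $f_i(z)=*$.

Now let $i\in U\setminus U''$ be $(r'_k+1)$-tree-like, and suppose that $f_i(z)\ne x_i$. Flipping some of its inputs in $U'$ makes $i$ unstable. These inputs can be flipped successively, by paths in disjoint subtrees. This gives $i\in U''$, a contradiction.

By Lemma 2(a,b), at most $\eta n$ components of $U$ escape these two cases when $\xi$ is small. ∎

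### 5.2 Forgetting the initial configuration

We now drive the components to $0$ in a random order, and hold each one once it is there. At the end, almost every value is either prescribed or determined by the inputs. This is why there are few possible outcomes.

**Lemma 7.** *For all $\varepsilon,\varepsilon_1>0$, whp every configuration can reach either an $\varepsilon$-mobile configuration or one with at most $\varepsilon_1n$ unstable components.*

*Proof.* Take $\beta,\delta$ from Section 4. Then choose, in this order, small $\theta$, small $\xi$, large $S$ with $s_0=\theta S$ an integer, and small $\eta$. Give the components independent uniform labels $b_i\in[S]$, and let $R=\{i:b_i\le s_0\}$.

*The process.* Put $U_0=[n]$. At stage $s=1,\dots,S$, start with $U=U_{s-1}$. While some $i\in U$ with $b_i=s$ can be brought to $0$ by a $U$-path, possibly empty, do so and remove $i$ from $U$. Then apply Lemma 6 with error $\eta/S$, and let $U_s=U'$. The remaining components of label $s$ cannot flip, so they are not in $U_s$. Hence $U_S=\emptyset$.

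Let $x$ be the final configuration, and let $t_i$ be the first $s$ with $i\notin U_s$. The subcube produced at stage $s$ is $x^{U_s}$, where $U_s=\{i:t_i>s\}$. Let $\tau_i$ be the first $s\ge1$ with $f_i(x^{U_s})\ne*$.

Apart from $\eta n$ exceptions, we have $\tau_i\ge t_i$, and one of two cases holds. Either $i$ was held at $0$ at stage $t_i=b_i$, or $\tau_i=t_i\le b_i$ and $x_i=f_i(x)$. So all but $\eta n$ components satisfy
$$t_i=\min(\tau_i,b_i),\qquad x_i=f_i(x)\ \text{ if }\tau_i<b_i,\qquad x_i=0\ \text{ if }\tau_i>b_i. \tag{3}$$
Call any pair $(x,t)\in\{0,1\}^n\times[S]^n$ with this property a *solution*.

Call $x$ *good* if $(x,\emptyset)$ is typical and, for each $a\in\{0,1\}$, at least $\theta\delta^2n/10$ closing components $k$ have $f_k(x)=a$. A fixed $x$ is good with probability at least $1-e^{-cn}$, where $c$ does not depend on $S$ or $\eta$.

With $u=|U_{s_0}|/n$, call $(x,t)$ *balanced* if
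$$\bigl|\#\{i\notin R:\tau_i>s_0\}-(1-\theta)g(u)n\bigr|\le\xi n,\qquad \#\{i\in R:\tau_i\le s_0\}\le\theta(1-g(u))n+\xi n .$$
A fixed pair is unbalanced with probability at most $3e^{-2\xi^2n}$.

*Claim: whp every solution is good and balanced.* We bound the expected number of exceptions. In the term indexed by $x$, replace $\phi_i$ by $\tilde\phi_i=\phi_i(\,\cdot+x_{\sigma_i})$. This does not change the law. After this substitution, goodness, balance, the numbers $\tau_i=\tau_i(t)$ and the bits $f_i(x)=\tilde\phi_i(0)$ no longer depend on $x$.

Call $t$ *admissible* if the first equation of (3) holds with at most $\eta n$ exceptions, and put $a(t)=\#\{i:\tau_i(t)=b_i\}$. For an admissible $t$, at most $e^{H(\eta)n}2^{a(t)}$ configurations $x$ satisfy the rest of (3). Let
$$\Sigma=\sum_{t\text{ admissible}}2^{a(t)}.$$

For fixed $t,t'$, the triples $(b_i,\tau_i(t),\tau_i(t'))$ are independent. Their common law depends only on the joint frequencies of $(t,t')$, and there are at most $(n+1)^{S^2}$ frequency vectors. Given the triples, there are at most $\Lambda^2$ admissible pairs, where $\Lambda=e^{H(\eta)n}S^{\eta n}$. Finally, $\Pr[\tau_i(t)=b_i]=1/S$. Summing first over the pairs with given frequencies, we get
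$$\mathbb E\,\Sigma^2\le(n+1)^{S^2}\Lambda^2(1+6/S)^n .$$
By Cauchy–Schwarz, the expected number of solutions that are not good is at most
$$e^{H(\eta)n}e^{-cn/2}(\mathbb E\,\Sigma^2)^{1/2}.$$
The same summation with a single $t$ bounds the expected number of unbalanced solutions by
$$e^{H(\eta)n}(n+1)^S\Lambda\,(1+3/S)^{n/2}\bigl(3e^{-2\xi^2n}\bigr)^{1/2}.$$
Both bounds tend to $0$ for $S$ large and $\eta$ small. This proves the claim.

*The two outcomes.* Suppose that $u<\varepsilon_1/2$. After stage $s_0$, every unstable component is in $U_{s_0}$, is in $R$, or is an exception. Whp $|R|\le2\theta n$, so there are at most $\varepsilon_1n$ unstable components.

Suppose that $u\ge\varepsilon_1/2$. Balance and (3) give $g(u)-u\le\theta+\xi+\eta$. Since $g(u)>u$ on $(0,1)$, small constants force $g(u)\ge1-\delta^2/40$. Take $\xi,\eta\le\theta\delta^2/40$. By balance and (3), fewer than $\theta\delta^2n/10$ components of $R$ have $x_i\ne0$.

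Goodness now provides both a stable and an unstable closing component. Choose $k$ whose status is opposite to that of $v_{\delta n+1}$. Then $C_k$ is an engine, and $x$ is $\varepsilon$-mobile. ∎

### 5.3 Leaving an almost fixed point

**Lemma 8.** *For all $\varepsilon,\mu_0>0$ there is $\varepsilon_1>0$ such that whp the following holds. If an attractor has at least $\mu_0n$ varying components and contains a configuration with at most $\varepsilon_1n$ unstable components, then it contains an $\varepsilon$-mobile configuration.*

*Proof.* Take a small $\theta$ with $\lambda e^{1-(1-\theta)\lambda}<1$, and take $\beta,\delta,c$ from Section 4. Then choose $\alpha$, $\mu\le\mu_0$ and $\varepsilon_1$, each small in terms of the preceding constants.

Let $x^0$ be the given configuration and $Y$ its set of unstable components. For fixed $(x^0,Y)$, this event has probability $2^{-n}$ and is independent of the skeleton. A union bound over $(x^0,Y)$ therefore costs only a factor $e^{H(\varepsilon_1)n}$.

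Walk from $x^0$, and let $V$ be the set of components flipped so far. An *avalanche* repeatedly flips the least unstable component outside $R\cup V$, until there is none. We alternate avalanches with single flips, the latter chosen along a shortest path to a flip outside $V$. Such a path exists while $|V|<\mu_0n$. Stop at the end of the first avalanche after which $|V|\ge\mu n$.

*The last avalanche has at least $\alpha n$ flips.* Suppose not. Then $m=|V|$ lies between $\mu n$ and $2\alpha n$. Every $i\in V\setminus Y$ satisfies $f_i((x^0)^V)=*$.

Every $j\in V$ differs from $x^0_j$ at the end of some avalanche. So if a component outside $V\cup Y\cup R$ has exactly one input in $V$, it is insensitive to that input. With $v=m/n$, the expected number of such sets $V$ is at most
$$\binom nm g(v)^{m-|Y|}\bigl(1-(1-\theta)\lambda v(1-v)^{K-1}\bigr)^{n-m-|Y|}\le e^{O(\varepsilon_1\log(1/\mu))n}\bigl(\lambda e^{1-(1-\theta)\lambda}+O(\alpha)\bigr)^m .$$
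This is exponentially small, even after the union bound over $(x^0,Y)$.

*The avalanche creates an engine.* Let $x''$ and $V$ now denote the configuration and the flipped set at the start of the last avalanche, so that $|V|\le\mu n+1$. Let $W$ be the first $\alpha n$ components that it flips, and put $x'=x''+e_W$. By (2) and a union bound, whp every possible pair $(x',V\cup W)$ is typical.

Fix $(x^0,Y,V,x'')$. Then $W$, $x'$ and the search at $(x',V\cup W)$ are determined by $R$ and the data outside $R$. Condition on these.

Consider $k\in Q\setminus Y$. Ask that $k$ have one input among $v_1,\dots,v_{\delta n}$, one input in $W$ and no other input in $X$, and that it be sensitive at $x'$ to these two inputs. The number $s$ of sensitive slots satisfies $\mathbb E[s(s-1)]\ge2(\lambda-1)$. So these events have probability at least $(\lambda-1)\delta\alpha$, independently for different $k$.

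The probability that none occurs is at most $e^{-(\lambda-1)\theta\delta^2\alpha n/4}$. For small $\mu$, this survives the union bound over $(x^0,Y,V,x'')$.

Such a $k$ closes. It is unstable at $x'$, since exactly one of its inputs has changed since $x^0$ and it is sensitive to that input. The other components of $C_k$ have the same status as at $x^0$, so most of them are stable. Thus $C_k$ is an engine and $x'$ is $\varepsilon$-mobile. ∎

## 6 Correcting errors

In this section we turn approximate steering into exact steering. We enclose the errors in a small set whose outside inputs can be controlled at will, and then study the dynamics inside that set.

Let $M$ be a set of free components of a subcube $z$. The *open network* $\mathcal O(M,z)$ is a digraph on $\{0,1\}^M$. It allows $i\in M$ to flip at a pattern if $i$ is unstable at some configuration of $z$ extending that pattern. We write $\mathcal O(M)$ when $z=*^n$. Since there are no loops, reversing all arcs gives the open network of $\bar f=1-f$. In the same way, $\mathcal A(\bar f)$ is the reverse of $\mathcal A(f)$.

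For an arc $u\to v$ of $G$, let $h_v(a)\in\{0,1,*\}$ be the value of $f_v$ when $u$ is fixed to $a$ and all other inputs are free. The arc will be clear from the context. As $f_v$ is non-constant, $h_v$ is neither identically $0$ nor identically $1$.

A path $v_0\to\dots\to v_L$ is *rigid* if there are bits $a_0,\dots,a_L$ with $h_{v_k}(a_{k-1})=a_k$ for all $k\ge1$. It is *co-rigid* if it is rigid for $\bar f$.

We shall count forests in $G$ in which each child is an input of its parent. There are at most $e^{2H(\eta)m}$ plane forests with $m$ vertices and at most $\eta m$ leaves, because the contour word changes direction at most $2\eta m$ times. For a given shape and given roots, the expected number of copies in $G$ is at most a product of weights. By (1) and the independence of the data, the weights are:

- $K$ for an unconstrained arc;
- $\gamma$ for an arc $u\to v$ required to satisfy $h_v(y_u)\ne*$, for a fixed configuration $y$;
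- $2\gamma^L$ for a path of length $L$ required to be rigid, or required to be co-rigid.

Here the constrained paths are arc-disjoint, and the head of each constrained arc has only one child.

### 6.1 Enclosing the errors

Fix $y$, and identify patterns on $M$ with configurations equal to $y$ outside $M$. A component $i\in M$ is *served* by $M$ if every arc of $\mathcal O(M)$ that flips $i$ is realized by a path of $\mathcal A(f)$. The set $M$ is *$y$-closed* if it serves all its components.

**Lemma 9.** *For every small $\mu>0$ there is $\varepsilon>0$ such that, for each fixed $y$, whp every set $D$ of size at most $\varepsilon n$ lies in a $y$-closed set of size less than $\mu n$.*

*Proof.* Choose $\eta$ small, then $r$ large, then $\mu$ and $\varepsilon$ small. Put $m=\mu n$. Implicit constants depend only on $K$.

Start from $D$. While some component is not served by the current set, *expand* it by adding all its inputs. A component whose inputs are all in the set is served, so the set grows. Suppose that it reaches size $m$, and stop there. Let $M$ be the final set and $I$ the set of expanded components. Then $M=D\cup\mathrm{in}(I)$ and $|I|\ge m/(2K)$. Call the components of $M\setminus I$ *tips*.

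*Most tips have certificates.* Given $D$, a breadth-first exploration along slots recovers $M$ and $I$. It needs one bit of advice per discovered component, saying whether that component is in $I$. Fix $D$ and the advice, and run this exploration. Continue for $r$ further levels from each tip, never exploring a component twice. We reveal only wiring, and we do not reveal the slots of the components at level $r$.

Let $M'$ be the discovered set. A slot is a *collision* if its target was already discovered. A component is *shared* if it lies in $D$ or is the target of a collision. There are $O(K^rm)$ slots, and each is a collision with conditional probability $O(K^r\mu)$. For small $\mu$, there are at most $\eta m$ collisions, except with probability $4^{-m}$.

Next run the search of Lemma 4 at $(y,M')$, with fixed $\beta$ and $\theta$. Except with probability $4^{-m}$, some $k$ closes with no input in $M'$, and $C=C_k$ is an engine at $y$. The last point holds because the bits $f_v(y)$ are still unrevealed. Note that $\hat C\cap M'=\emptyset$.

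Now reveal the remaining data of $M'$. Independently, each component at level $r$ is a source with no input in $M'$ with probability at least $\delta/2$. Call a tip *intact* if its tree, root included, has no collision and no shared component. Call an intact tip *good* if its tree contains a certificate for it whose level-$r$ components are such sources.

Intact tips are good independently, with probability at least the iterate $g^r(\delta/2)$, which tends to $1$ as $r\to\infty$. For large $r$, at most $\eta m$ of them fail, except with probability $4^{-m}$.

There are at most $e^{H(\varepsilon)n}2^{m+K}$ choices of $D$ and the advice. So whp, for all of them, there are $O(\eta m)$ shared components and $O(\eta m)$ tips that are not good.

*The set $I$ consists mostly of forcing paths.* Call $i\in I$ *regular* if all its inputs are unshared and those that are tips are good. All but $O(\eta m)$ components of $I$ are regular. Note that an unshared component of $M$ entered $M$ when the owner of its discovering slot was expanded.

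A regular $i$ has an input in $I$. Otherwise all its inputs would have certificates. Just before $i$ was expanded, these inputs lay outside the current set. The inputs of their certificates avoid both that set and $\mathrm{in}(i)$. By Lemma 3, we could set the inputs of $i$ as desired, flip $i$, and restore them. So $i$ was served, a contradiction.

There are at most $|I|+\eta m$ arcs inside $I$. Hence all but $O(\eta m)$ components of $I$ are *plain*, meaning regular with exactly one input in $I$.

Let $k\to j\to i$ be a path in $I$ with $i$ and $j$ plain. If $h_j(y_k)=*$, then $j$ together with the certificates of its tips is a certificate for $j$. Its input $k$ is unshared, so it entered $M$ after $i$ was expanded. The previous argument again shows that $i$ was served. Therefore $h_j(y_k)\ne*$.

*Such a set is unlikely.* The discovering slots form a spanning forest of $I$, with at most $\varepsilon n$ roots and $O(\eta m)$ leaves. All but $O(\eta m)$ of its vertices $j$ have a single child $k$ and satisfy $h_j(y_k)\ne*$. For each size $m'$ with $m/(2K)\le m'\le m+K$, the expected number of such forests is at most
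$$e^{H(\varepsilon)n}\,e^{O(H(O(\eta)))m}\,K^{O(\eta m)}\,\gamma^{\,m'-O(\eta m)}.$$
This is exponentially small when $\eta$ and $\varepsilon$ are small. ∎

### 6.2 Small open networks

**Lemma 10.** *There are $\mu,\eta>0$ such that, for every $\omega\to\infty$, whp the following holds. Let $z$ be a subcube with set of fixed components $F$, such that $f_i(z)=*$ for all $i\notin F$. Let $M\subseteq[n]\setminus F$ have size at most $\mu n$ and be inclusion-minimal such that $\mathcal O(M,z)$ is not strongly connected. Then $G[M]$ is strongly connected and has at least two vertices. Moreover, either $|M|\le\omega$, or at least $\eta|M|$ components of $M$ have an input in $F$.*

*Proof.* We omit $z$ from the notation. Since $f_i(z)=*$ outside $F$, the set $M$ is not a singleton.

Suppose that $M=M_1\sqcup M_2$, with both parts non-empty and no arc from $M_2$ to $M_1$. By minimality, we can set $M_1$ to any pattern at any time. We can therefore simulate every move of $\mathcal O(M_2)$, and set $M_1$ last. This makes $\mathcal O(M)$ strongly connected, a contradiction. So $G[M]$ is strongly connected.

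A *segment* is a path $v_0\to\dots\to v_L$ in $M$ such that each of $v_1,\dots,v_L$ has in-degree and out-degree one in $G[M]$, and has no input in $F$. Its *body* is $\{v_1,\dots,v_L\}$.

In a non-rigid segment, we can always give $v_L$ either value by moving only the body. Indeed, starting from the value of $v_0$, follow the forced values until some $h_{v_k}$ returns $*$. Then $v_k$ can take either value. So can each later component in turn, since no $h_v$ is identically $0$ or $1$.

*Claim: $M$ has no two disjoint segments of which one is not rigid and the other is not co-rigid.* Suppose it does, and let $P$ and $P'$ be their respective bodies. Define a pattern $w$ that is $0$ outside $P\cup P'$. Along $P$, successively give each component a value allowed by $h_v$, given the value of its predecessor. Along $P'$, do the same for $\bar f$.

The only arc from $P$ to $M\setminus P$ starts at the last component of $P$, which we control. We can therefore simulate $\mathcal O(M\setminus P)$, which is strongly connected by minimality. So from any pattern we can set $M\setminus P$ to $w$, and then update along $P$ to reach $w$. The same argument for $\bar f$ and $P'$ shows that $w$ reaches every pattern. This contradiction proves the claim.

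Choose $L$ large, $\eta$ small in terms of $L$, and $\mu$ from Lemma 2(c). Suppose that $m=|M|>\omega$ and that fewer than $\eta m$ components of $M$ have an input in $F$.

Since $G[M]$ has at most $(1+\eta)m$ arcs, at most $2\eta m$ of its vertices have in-degree or out-degree above one. Take a spanning tree in which children are inputs of their parents. Each leaf receives a non-tree arc, so there are at most $\eta m+1$ leaves. Cutting the unary chains of the tree into pieces gives at least $m/(L+1)-O(\eta m)$ disjoint segments.

By the claim, either all but one of these are rigid or all of them are co-rigid. Let $q=m/(L+1)-O(\eta m)$ be the number that we retain. There are $n$ choices of root, and a specified leaf has an input in the tree with probability at most $Km/n$. The expected number of these structures is therefore at most
$$2Km\;e^{2H(2\eta)m}\,e^{H(1/L)m}\,(2\gamma^L)^q\,K^{m-Lq}.$$
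For $L$ large and $\eta$ small, this decays exponentially in $m$. Its sum over $m>\omega$ tends to $0$. ∎

## 7 Attractors and trap spaces

In this section we prove Theorems 1–3. Let $\omega\to\infty$ so slowly that $K^{3\omega^2}\le\sqrt{\log n}$. The only obstacles left are short cycles, so we begin with a single cycle.

Consider a cycle with maps $h_k:\{0,1\}\to\{0,1,*\}$, none identically $0$ or identically $1$. At a pattern $\zeta$, position $k$ may take the value $a$ if $h_k(\zeta_{k-1})\in\{a,*\}$. Call $\zeta$ *locked* if $h_k(\zeta_{k-1})=\zeta_k$ for all $k$. Call it *calm* if $h_k(\zeta_{k-1})=1-\zeta_k$ for at most one $k$. There are at most two locked patterns, since one position determines the others. The cycle is *lockable* if it has one.

**Lemma 11.** *The attractors of a lockable cycle are its locked patterns. Any other cycle has a unique attractor, which contains all calm patterns and in which every position varies.*

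*Proof.* Let $\zeta$ be locked. A pattern that agrees with $\zeta$ somewhere reaches $\zeta$ by updating around the cycle. The complement of $\zeta$ is either locked or can flip to such a pattern.

Suppose that there is no locked pattern. Then some position varies in every attractor. If $k-1$ varies then so does $k$, since otherwise $h_k$ would be identically $0$ or $1$. Hence all positions vary. To reach a calm pattern, first give its exceptional position, or any position if there is none, the right value. Then update around the cycle. Calm patterns exist, so the attractor is unique. ∎

### 7.1 Small attractors

**Lemma 12.** *There is $\mu_0>0$ such that, for $m\le\mu_0n$, the expected number of spans of attractors with $m$ varying components is at most $(\rho+O(m/n))^m$, and these bounds are summable. Whp every attractor has at most $\omega$ or at least $\mu_0n$ varying components. In the first case its span is a trap space containing no other attractor.*

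We call the attractors of the two kinds *small* and *large*.

*Proof.* Let $V$ be the set of varying components and $z$ the span. Put $v=m/n$. Each $i\in V$ has $f_i(z)=*$. If $i\notin V$ has at most one input in $V$, then $f_i(z)=z_i$. The expected number of such $z$ is at most
$$\binom nm2^{n-m}\bigl(\lambda v+O(v^2)\bigr)^m\Bigl(\tfrac12\bigl(1-\lambda v+O(v^2)\bigr)\Bigr)^{n-m}\le(\rho+O(v))^m .$$
This computation is also valid directly in Kauffman's model. As $\rho<1$, the first two assertions follow.

Now let $|V|\le\omega$. Each component of $V$ has an input in $V$. By Lemma 2(d) it has exactly one, and no other component has two. So $z$ is a trap space.

Inside $z$, the network consists of cycles with outgoing trees, with non-constant unary functions. Since all of $V$ varies, no cycle is lockable. Fix a calm pattern on each cycle and update the trees accordingly. By Lemma 11, the resulting configuration belongs to every attractor inside $z$. ∎

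### 7.2 Large attractors

Let $Z$ be the union of the directed cycles of $G$ of length at most $\omega$. Let $\hat Z$ be the set of components at distance at most $\omega^2+1$ downstream of $Z$. Since $\mathbb E|\hat Z|\le K^{\omega^2+\omega+3}$, whp $|\hat Z|\le K^{3\omega^2}$.

Each component of $\hat Z$ has an input in $\hat Z$. By Lemma 2(d) it has exactly one, and no other component has two. Thus $\hat Z$ induces disjoint cycles with outgoing trees. In particular, $\mathcal O(Z)$ is a product of cycles as in Lemma 11.

By (1), the expected number of rigid paths of length $\omega^2$ leaving a cycle of $Z$ is at most $2\omega K^\omega\gamma^{\omega^2}=o(1)$. Assume that there is none. For a pattern $\zeta$ on $Z$, let $z^\zeta$ be obtained by fixing $\zeta$ and propagating, and let $F_\zeta$ be its set of fixed components. Propagation follows rigid paths, so $F_\zeta$ and its out-neighbours lie in $\hat Z$.

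Take $\mu$ small enough for Lemmas 9 and 10, and take $\varepsilon$ from Lemma 9. Call $y$ a *hub* if it satisfies the conclusion of Lemma 9. By Markov's inequality, whp a fraction $1-o(1)$ of all configurations are hubs. Say that two configurations are *near* if their distance is at most $\varepsilon n/3$.

**Lemma 13.** *Whp the following holds. Let $x$ and $x'$ be near the same hub, and put $\zeta'=x'_Z$. If $x'\in z^{\zeta'}$ and $\zeta'$ is reachable from $x_Z$ in $\mathcal O(Z)$, then $x\leadsto x'$.*

*Proof.* Let $y$ be the hub. Take a $y$-closed set $M$ of size less than $\mu n$ that contains $\hat Z$ and all components where $x$ or $x'$ differs from $y$. It suffices to find a path in $\mathcal O(M)$.

We first show that $\mathcal O(M\setminus F_\zeta,z^\zeta)$ is strongly connected for every $\zeta$. Otherwise, apply Lemma 10 to a minimal counterexample $M_1\subseteq M\setminus F_\zeta$. If $|M_1|\le\omega$, then $M_1$ contains a short cycle although it avoids $Z$, which is impossible. Otherwise $|M_1|\le|\hat Z|/\eta$ and $M_1$ receives an arc from $F_\zeta$. Then $M_1\cup F_\zeta$ induces more arcs than vertices, contradicting Lemma 2(d).

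Suppose that the current pattern on $Z$ is $\zeta$. Updating in the order of propagation brings us into $z^\zeta$, and we can then set $M\setminus F_\zeta$ arbitrarily. The inputs of $Z$ that are not in $Z$ lie outside $F_\zeta$. So we can perform any move of $\mathcal O(Z)$ from $\zeta$. Repeat until the pattern is $\zeta'$. Then enter $z^{\zeta'}$, and set the rest of $M$ as in $x'$. ∎

**Lemma 14.** *Whp every large attractor $A$ has size at least $2^{n-|\hat Z|-1}$, and its span is a trap space containing no other attractor. It is determined by the choice of a locked pattern on each lockable cycle of $Z$. If there is no such cycle, it spans the whole cube.*

*Proof.* By Lemmas 7 and 8, $A$ contains an $(\varepsilon/3)$-mobile configuration. So at least two thirds of all configurations are near some member of $A$.

*Projection and size.* Let $A_Z$ be the projection of $A$ on $Z$. Paths of $\mathcal A(f)$ project to walks of $\mathcal O(Z)$, so $A_Z$ is strongly connected. Let $y$ be a hub near some $x\in A$, and let $\zeta$ be reachable from $x_Z$. By Lemma 13, $A$ contains the configuration equal to $z^\zeta$ on $F_\zeta$ and to $y$ elsewhere.

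This has three consequences. First, $A_Z$ is an attractor of $\mathcal O(Z)$. Second, at least half of all configurations can serve as $y$, which gives the size bound. Third, any two large attractors are near a common hub, so they are equal if their projections are equal. By Lemma 11, $A_Z$ is determined by its locked patterns.

*Span.* Fix these locked patterns and propagate. The result $z$ is a trap space. It meets $A$, so it contains $A$. We show that every free component $i$ of $z$ varies in $A$.

For $i\in Z$, this is Lemma 11. If $i\notin F_\zeta$ for some $\zeta\in A_Z$, Lemma 13 lets us give $i$ either value. In the remaining case, $i$ lies in the tree below a component $v$ of a non-lockable cycle, and both values of $v$ force $i$. The two forced values differ at every step from $v$ to $i$, since no map $h_w$ is identically $0$ or $1$. So $i$ varies, and $z$ is the span of $A$.

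*Uniqueness.* A large attractor inside $z$ has the same locked patterns, so it equals $A$. Suppose that $z$ contains a small attractor $A'$.

Starting in $A'$, update once around each cycle of $Z$. The resulting pattern $\zeta'$ is calm on every cycle. Then update in the order of propagation to obtain $x'\in A'\cap z^{\zeta'}$. On the lockable cycles, $\zeta'$ agrees with $z$. So $\zeta'\in A_Z$ by Lemma 11.

The configuration $x'$ has at most $\omega$ unstable components. Let $X_0$ consist of these and of $\hat Z$. As in Lemma 8, a union bound over such pairs $(x',X_0)$ costs only a factor $e^{o(n)}$. By (2), we may assume that $(x',X_0)$ is typical.

Take a closing component $k$. For the reversed network $\bar f$, every component of $C_k$ is unstable at $x'$. After flipping $k$, the cycle $C_k$ is an engine for $\bar f$. Since $f$ and $\bar f$ have the same skeleton, $x'+e_k$ is $(\varepsilon/3)$-mobile for $\bar f$, with the values on $X_0$ kept.

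Hence there is a hub near $A$ that is also near some $x''$ with $x''\leadsto x'$ in $\mathcal A(f)$ and $x''=x'$ on $\hat Z$. Lemma 13 gives $x''\in A$. Therefore $x'\in A$, a contradiction. ∎

### 7.3 Proofs of the theorems

*Proof of Theorem 1.* By Lemmas 12 and 14, whp the span of each attractor is a trap space containing no other attractor. Every trap space contains an attractor, so these spans are minimal and pairwise distinct. Conversely, a minimal trap space contains an attractor, hence contains its span, and so equals that span. ∎

*Proof of Theorem 2.* By Lemma 12, whp the number of small attractors is at most a variable of bounded expectation. The probability that some small attractor is not a fixed point is at most $\rho/(1-\rho)+o(1)$.

By (1), the expected number of lockable cycles in Kauffman's model is at most $\sum_{\ell\ge1}2\gamma^\ell+o(1)$. By Lemma 14, whp there are at most $2^j$ large attractors when there are $j$ lockable cycles. So the number of attractors is bounded in probability.

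With probability at least $1-\varepsilon_K-o(1)$, there is no lockable cycle and every small attractor is a fixed point. If there is then a large attractor, it is the only attractor, by Lemma 14. Otherwise the attractors are the fixed points. In both cases their number is $\max(1,\mathrm{fp}(f))$. ∎

*Proof of Theorem 3.* By Lemmas 1, 12 and 14, whp every attractor has size at most $2^\omega$ or at least $2^{n^*-K^{3\omega^2}-1}$. The function $\omega$ may grow arbitrarily slowly. ∎

## 8 Conclusion

Relabelling a network can give it very few or exponentially many asynchronous attractors [2]. Chaotic Kauffman networks lie at the lower end of this range. Their attractors correspond to their minimal trap spaces. Apart from fixed points, multiple attractors arise only through short cycles.

Several questions remain. We proved that the number of attractors is bounded in probability, but did not identify a limiting law. Our paths are carefully chosen, so they give no useful bound on the time that random updating takes to reach an attractor. We expect this time to be exponential when the only attractors are fixed points.

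Hypothesis (H) also excludes laws for which $g$ has several positive fixed points. For these, the dimension of the large attractors may be governed by the smallest such point rather than by the frozen core. Finally, our methods rely on the freedom to choose the next update, and they leave open the number and length of the synchronous cycles in the chaotic phase.
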